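\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\df}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Conv}{Conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Mellin transforms and Feynman polytopes by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give short proofs of the two main theorems of Schultka's paper on toric geometry and Feynman
  integrals. The first determines the convergence domain of a multivariate Mellin transform for
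  arbitrary complex exponents. We obtain it from a single estimate on the whole integration domain,
  without compactifications, triangulations or sector integrals.

  The second identifies the Newton polytope of the product of the Symanzik polynomials with the
  generalized permutahedron of an explicit supermodular function. We read off its vertices from
  Kruskal's algorithm. This needs neither factorization formulas nor an induction over sub- and
  quotient graphs, and it gives supermodularity as a by-product.
\end{abstract}

\section{Introduction}

Perturbative quantum field theory attaches an integral to every Feynman graph $G$, and the first
question about this integral is whether it converges. For a scalar graph with edge set $E$,
propagator powers $\lambda_e$ and spacetime dimension $D$, it is given up to Gamma factors by
\begin{equation}\label{eq:feynman}
  \int_{\mathbb{P}^{E}(\R^{+})}\prod_{e\in E}\alpha_e^{\lambda_e-1}
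  \left(\frac{\psi_G}{\Phi_G}\right)^{\omega_G}\frac{\Omega}{\psi_G^{D/2}},
  \qquad \omega_G=\sum_{e\in E}\lambda_e-\frac D2h^1(G).
\end{equation}
Here $\psi_G,\Phi_G$ are the Symanzik polynomials, $h^1$ is the loop number and $\Omega$ is the
standard projective volume form. For generic euclidean kinematics, the answer is the power counting
criterion of Weinberg (\cite{Weinberg}) and Speer (\cite{Speer}).

Schultka (\cite{Schultka}) explained this criterion by two theorems. The first
(\cite[Thm.~3.1]{Schultka}) says that a Mellin transform of powers of Laurent polynomials converges
exactly when the Newton polytope of their product is full-dimensional and the exponents satisfy one
inequality for each facet. It sharpens sufficient conditions of Nilsson, Passare, Berkesch and
Forsg\aa rd (\cite{NP}, \cite{BFP}). The second (\cite[Thm.~4.15]{Schultka}) says that the Newton
polytope of $\psi_G\Phi_G$ is the generalized permutahedron of the function $2h^1+\delta$, where
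$\delta$ indicates whether a subgraph is mass-momentum spanning. Our aim is to prove both theorems
in full generality from the textbook facts about polytopes listed in the appendix.

The original proof of the first theorem works in orbifold charts of a toric compactification. Later
treatments pass to logarithmic coordinates and compare each polynomial with its largest monomial
(\cite{Panzer}, \cite{AHL}, \cite{Borinsky}). The shortest complete argument for necessity and
sufficiency that we know is the one of Matsubara-Heo, Mizera and Telen (\cite[Section~1.2]{MMT}),
which is stated for positive coefficients and exponents of positive real part. It splits the
integral along the normal fan, triangulates the cones and integrates over each simplicial cone. The
recent derivation in \cite{Poldaru} also uses a triangulation. We keep the comparison with the
largest monomial, and the exponential decay argument of \cite{NP}, but we do not split the integral.
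For divergence it is enough to note that an integrand which fails to decay along a ray is bounded
below on a tube around that ray.

The original proof of the second theorem starts from Brown's factorization formulas
(\cite{Brown}). It proves that $2h^1+\delta$ is supermodular and compatible with restriction and
contraction, and then runs an induction using the product structure of faces of base polytopes. We
replace these steps by one construction. Insert the edges in any order, keep those which do not
close a cycle, and mark the edge at which the inserted subgraph becomes mass-momentum spanning. The
tree and the marked edge give a monomial of $\Phi_G$ of least possible degree in every initial
segment of the order, and the theorem follows by partial summation.

The ingredients of this construction are classical. Ordering the edges goes back to Hepp
(\cite{Hepp}). The tree is Kruskal's (\cite{Kruskal}), and it is used in this way for $\psi_G$ by
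Panzer (\cite[Section~2]{Panzer}). Speer (\cite{Speer}) attached a tree and a distinguished edge to
each of his sectors, which are indexed by more complicated families of sub- and quotient graphs; see
also the historical comments in \cite[Section~7.1]{Borinsky}. Walther (\cite{Walther}) studies the
monomials of $\Phi_G$ by matroid exchange arguments instead. Our point is that Kruskal's tree and one
marked edge suffice for the entire theorem.

We do not revisit the toric models, the list of facets or the dimensional regularization in
\cite{Schultka}.

\section{Generalized permutahedra}

Let $E$ be a set with $n\ge1$ elements. For $I\subseteq E$ and $x\in\R^E$, write $\one_I$ for the
indicator vector of $I$ and $x(I)=\langle x,\one_I\rangle$. A function $z:2^E\to\R$ with
$z(\emptyset)=0$ has the base polytope
\begin{equation*}
  B(z)=\{x\in\R^E \mid x(E)=z(E),\ x(I)\ge z(I)\text{ for all }I\subseteq E\}.
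\end{equation*}
It is \emph{supermodular} if $z(I)+z(J)\le z(I\cap J)+z(I\cup J)$ for all $I,J$.

An ordering $e_1,\ldots,e_n$ of $E$ has initial segments $I_k=\{e_1,\ldots,e_k\}$ and a
\emph{chamber} $\{u\in\R^E\mid u_{e_1}\ge\cdots\ge u_{e_n}\}$. The chambers cover $\R^E$ and are the
maximal normal cones of the permutahedron. So a lattice polytope in a hyperplane
$x(E)=\mathrm{const}$ is a \emph{generalized permutahedron} if every chamber lies in one of its
normal cones. We call $v\in\R^E$ \emph{$z$-tight} for an ordering if $v(I_k)=z(I_k)$ for all $k$.

The following lemma is the greedy argument of Edmonds and Shapley (\cite{Edmonds}, \cite{Shapley}),
used in the converse direction as by Ichiishi (\cite{Ichiishi}).

\begin{lem}\label{lem:greedy}
  Let $Q\subseteq B(z)$ be a lattice polytope which contains a $z$-tight point for every ordering.
  Then each such point minimizes $\langle\cdot,u\rangle$ on $Q$ for all $u$ in the chamber of its
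  ordering. Moreover $Q=B(z)$, this polytope is a generalized permutahedron, and $z$ is
  supermodular.
\end{lem}

\begin{proof}
  Fix an ordering with tight point $v\in Q$, and let $u$ lie in its chamber. In
  \begin{equation}\label{eq:abel}
    u=u_{e_n}\one_E+\sum_{k=1}^{n-1}(u_{e_k}-u_{e_{k+1}})\one_{I_k}
  \end{equation}
  the coefficients under the sum are nonnegative, so $\langle x,u\rangle\ge\langle v,u\rangle$ for
  all $x\in B(z)$. Thus the chamber lies in the normal cone of $Q$ at $v$. Since every $u$ lies in a
  chamber, no linear form separates a point of $B(z)$ from $Q$, and hence $Q=B(z)$.

  Given $I$ and $J$, choose an ordering in which $I\cap J$ and $I\cup J$ are initial segments. Its
  tight point satisfies
  \begin{equation*}
    z(I)+z(J)\le v(I)+v(J)=v(I\cap J)+v(I\cup J)=z(I\cap J)+z(I\cup J).\qedhere
  \end{equation*}
\end{proof}

\section{Multivariate Mellin transforms}

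\paragraph{Mellin transforms.}
For a Laurent polynomial $f=\sum_{m\in A}a_mt^m$ in $n$ variables with support $A\neq\emptyset$, let
$P(f)=\Conv(A)$ be its Newton polytope and put
\begin{equation*}
  d_u(f)=\min_{m\in A}\langle m,u\rangle,\qquad u\in\R^n.
\end{equation*}
Fix nonzero Laurent polynomials $f_1,\ldots,f_k$. We assume that the nonzero coefficients of $f_i$
lie in an open half-plane $\{w\in\CC\mid\Real(\zeta_iw)>0\}$, where $|\zeta_i|=1$. This holds if they
lie in an open strongly convex cone, as in \cite{Schultka}. The values of $f_i$ on $(0,\infty)^n$ lie
in the same half-plane, on which we fix a branch of the logarithm. For $(s,c)\in\CC^n\times\CC^k$ we
consider
\begin{equation*}
  \mathcal M(s,c)=\int_{(0,\infty)^n}t^s\prod_{i=1}^kf_i(t)^{-c_i}\,
  \frac{\df t_1}{t_1}\cdots\frac{\df t_n}{t_n}.
\end{equation*}
Convergence always means absolute convergence. Let $P=P(f_1)+\cdots+P(f_k)$ and
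\begin{equation*}
  \ell(u)=\Real\Big(\langle s,u\rangle-\sum_{i=1}^kc_i\,d_u(f_i)\Big).
\end{equation*}
If $P$ is full-dimensional, let $u_\rho$ run over its inward facet normals, which generate the rays
of its normal fan. Let $\Lambda$ be the set of $(s,c)$ with $\ell(u_\rho)>0$ for all $\rho$.

\begin{thm}[{\cite[Thm.~3.1]{Schultka}}]\label{thm:mellin}
  If $\dim P=n$, then $\Lambda$ is nonempty and is exactly the set on which $\mathcal M(s,c)$
  converges. If $\dim P<n$, then $\mathcal M(s,c)$ converges for no $(s,c)$.
\end{thm}

Both cases follow from one criterion, which does not mention the normal fan. Compare \cite{AHL} for
this way of stating it.

\begin{prop}\label{prop:positive}
  The integral $\mathcal M(s,c)$ converges if and only if $\ell(u)>0$ for all $u\ne0$.
\end{prop}

\begin{proof}
  Substitute $t=e^{-u}$ componentwise. The largest monomial of $f_i=\sum_{m\in A}a_mt^m$ then equals
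  $e^{-d_u(f_i)}$, so
  \begin{equation*}
    e^{-d_u(f_i)}\min_{m\in A}\Real(\zeta_ia_m)\le\Real\big(\zeta_if_i(e^{-u})\big)
    \le|f_i(e^{-u})|\le e^{-d_u(f_i)}\sum_{m\in A}|a_m|.
  \end{equation*}
  The argument of $f_i$ is bounded as well. Hence, uniformly in $u\in\R^n$,
  \begin{equation}\label{eq:log}
    \log f_i(e^{-u})=-d_u(f_i)+O(1).
  \end{equation}
  The integrand therefore has modulus $e^{-\ell(u)+O(1)}$, and $\mathcal M(s,c)$ converges if and only
  if $\int_{\R^n}e^{-\ell(u)}\df u$ is finite. Each $d_u(f_i)$ is a minimum of finitely many linear
  forms in $u$, so $\ell$ is positively homogeneous and has a Lipschitz constant $L$.

  If $\ell$ is positive on the unit sphere, then $\ell(u)\ge\varepsilon|u|$ for some $\varepsilon>0$,
  and the integral is finite. If $\ell(w)\le0$ for some $w\ne0$, then $\ell\le L$ at all points within
  distance $1$ of the ray $\R_{\ge0}w$. This tube has infinite volume, so the integral is infinite.
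\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:mellin}]
  If $\dim P<n$, then some nonzero form $\langle\cdot,u\rangle$ is constant on $P$, and hence on every
  summand $P(f_i)$. Then $\ell(-u)=-\ell(u)$, so these two numbers are not both positive.

  Let $\dim P=n$. Write a vertex $v$ of $P$ as $\sum_iv_i$ with $v_i\in P(f_i)$. If $v$ minimizes
  $\langle\cdot,u\rangle$ on $P$, then each $v_i$ minimizes it on $P(f_i)$. So $\ell$ is linear on the
  normal cone at $v$. These cones cover $\R^n$ and each is generated by some of the $u_\rho$. Thus
  $\ell$ is positive away from $0$ if and only if all $\ell(u_\rho)$ are positive. This is the case
  when $c=(1,\ldots,1)$ and $s$ is an interior point of $P$, so $\Lambda\ne\emptyset$.
\end{proof}

\begin{remark}
  The assumption on the coefficients was only needed for \eqref{eq:log}. That estimate, and with it
  the theorem, also holds under the weaker assumption of \cite{NP} that no truncation of $f_i$ to a
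  face of $P(f_i)$, including $f_i$ itself, vanishes on $(0,\infty)^n$. Indeed, by
  \cite[Thm.~8]{Borinsky} the function $|f_i(e^{-u})|e^{d_u(f_i)}$ then lies between two positive
  constants. The argument of $f_i$ is still bounded: the nonzero real exponential sum
  $r\mapsto\Real\big(f_i(e^{-ru})/f_i(1,\ldots,1)\big)$ has fewer than $|A|$ zeros, and the argument
  varies by at most $\pi$ on an interval without zeros.
\end{remark}

\section{Feynman integrals}

\paragraph{Feynman graphs.}
Let $G=(V,E)$ be a connected graph with $n$ edges. Multiple edges and self-loops are allowed. Each
edge has a mass $m_e\in\CC$ and is called \emph{massive} if $m_e\ne0$. The vertices of a subset
$V^{ext}\subseteq V$ are called \emph{external}. They carry complex momentum vectors $q_v$ with sum
zero, and we write $q_I=\sum_{v\in I}q_v$ for $I\subseteq V^{ext}$.

We regard a subset $\gamma\subseteq E$ as a graph on the full vertex set $V$. If $h^0(\gamma)$ is its
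number of components, then its loop number is $h^1(\gamma)=|\gamma|-|V|+h^0(\gamma)$. With
$\alpha^S=\prod_{e\in S}\alpha_e$, the Symanzik polynomials are
\begin{equation*}
  \psi_G=\sum_T\alpha^{E\setminus T},\qquad
  \Phi_G=\sum_Fq_F^2\,\alpha^{E\setminus F}+\psi_G\sum_{e\in E}m_e^2\alpha_e.
\end{equation*}
Here $T$ runs over the spanning trees and $F$ over the spanning forests with two components, and
$q_F^2$ is the euclidean square of the total momentum of either component of $F$. The polynomials are
homogeneous of degrees $h^1(E)$ and $h^1(E)+1$. We assume that $G$ has a massive edge or at least two
external vertices, since otherwise $\Phi_G=0$.

\begin{defin}[\cite{Brown}]
  A subset $\gamma\subseteq E$ is \emph{mass-momentum spanning} (m.m.) if it contains every massive
  edge and joins any two external vertices by a path. We put $\delta(\gamma)=1$ in this case and
  $\delta(\gamma)=0$ otherwise.
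\end{defin}

The function $\delta$ is monotone, with $\delta(\emptyset)=0$ and $\delta(E)=1$. From now on we assume
that the kinematics are \emph{generic}, in the sense that
\begin{equation}\label{eq:generic}
  q_I^2+m_e^2\ne0\qquad\text{for all }\emptyset\ne I\subsetneq V^{ext}\text{ and all }e\in E.
\end{equation}
This is essentially the condition used in \cite{Brown}. It covers the generic euclidean kinematics of
\cite[Def.~4.3]{Schultka}, for which all these numbers have positive real part.

\paragraph{The Newton polytope of a Feynman graph.}
The \emph{Feynman polytope} is $P_G=P(\psi_G\Phi_G)$. To compute it, we check the two hypotheses of
Lemma~\ref{lem:greedy} for each factor.

\begin{prop}\label{prop:bounds}
  We have $P(\psi_G)\subseteq B(h^1)$ and $P(\Phi_G)\subseteq B(h^1+\delta)$.
\end{prop}

\begin{proof}
  The equations for $x(E)$ hold by homogeneity. Let $\gamma\subseteq E$ and let $F$ be any forest.
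  Since $|\gamma\cap F|=|V|-h^0(\gamma\cap F)$, the degree of $\alpha^{E\setminus F}$ in the variables
  of $\gamma$ is
  \begin{equation}\label{eq:euler}
    |\gamma\setminus F|=h^1(\gamma)+h^0(\gamma\cap F)-h^0(\gamma)\ge h^1(\gamma).
  \end{equation}
  Equality holds if and only if $\gamma\cap F$ and $\gamma$ connect the same pairs of vertices. So
  every term of $\psi_G$ and $\Phi_G$ has degree at least $h^1(\gamma)$ in these variables.

  If $\gamma$ is m.m., every term of $\Phi_G$ has larger degree. A mass term has the extra factor
  $\alpha_e$ with $e\in\gamma$. A forest with $q_F^2\ne0$ separates two external vertices, which
  $\gamma$ connects, so \eqref{eq:euler} is strict.
\end{proof}

Now fix an ordering $e_1,\ldots,e_n$ of $E$ and put $\gamma_k=\{e_1,\ldots,e_k\}$. Let $T$ consist of
the edges $e_k$ whose endpoints are not connected in $\gamma_{k-1}$. Adding one edge at a time, we see
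that
\begin{equation}\label{eq:kruskal}
  T\cap\gamma_k\text{ is a forest which connects the same pairs of vertices as }\gamma_k.
\end{equation}
In particular $T$ is a spanning tree. Let $j\ge1$ be the least index for which $\gamma_j$ is m.m., and
set
\begin{equation*}
  a=\one_{E\setminus T},\qquad b=a+\one_{\{e_j\}}.
\end{equation*}

\begin{prop}\label{prop:tight}
  The point $a$ lies in $P(\psi_G)$ and is $h^1$-tight. The point $b$ lies in $P(\Phi_G)$ and is
  $(h^1+\delta)$-tight.
\end{prop}

\begin{proof}
  By \eqref{eq:euler} and \eqref{eq:kruskal} we have $a(\gamma_k)=h^1(\gamma_k)$. Also
  $e_j\in\gamma_k$ if and only if $\delta(\gamma_k)=1$. So both points are tight, and $a$ is an
  exponent of $\psi_G$. It remains to show that the monomial $\alpha_{e_j}\alpha^{E\setminus T}$
  occurs in $\Phi_G$.

  Put $F=T\setminus\{e_j\}$, with $q_F^2=0$ if $F=T$. We claim that the coefficient of this monomial is
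  \begin{equation}\label{eq:coefficient}
    q_F^2+m_{e_j}^2.
  \end{equation}
  If $e_j\notin T$, the monomial contains $\alpha_{e_j}^2$ and arises only from the mass term of $T$
  and $e_j$. If $e_j\in T$, the monomial is $\alpha^{E\setminus F}$. Its coefficient is then
  $q_F^2+\sum m_e^2$, summed over the massive edges joining the two components of $F$. Any massive
  edge other than $e_j$ lies in $\gamma_{j-1}$, so by \eqref{eq:kruskal} its endpoints are connected in
  $T\cap\gamma_{j-1}\subseteq F$. This proves the claim.

  If $F$ separates two external vertices, then \eqref{eq:coefficient} is nonzero by
  \eqref{eq:generic}. Otherwise $q_F^2=0$, and the unique path in $T$ between any two external
  vertices avoids $e_j$. By \eqref{eq:kruskal} this path lies in $\gamma_j$, and hence in
  $\gamma_{j-1}$. As $\gamma_{j-1}$ is not m.m., the edge $e_j$ must be massive, and
  \eqref{eq:coefficient} is again nonzero.
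\end{proof}

\begin{thm}[{cf.\ \cite[Thm.~4.15]{Schultka}}]\label{thm:feynman}
  The functions $h^1$, $h^1+\delta$ and $s_G=2h^1+\delta$ are supermodular, and
  \begin{equation*}
    P(\psi_G)=B(h^1),\qquad P(\Phi_G)=B(h^1+\delta),\qquad P_G=B(s_G).
  \end{equation*}
  All three polytopes are generalized permutahedra.
\end{thm}

\begin{proof}
  Since $P_G=P(\psi_G)+P(\Phi_G)$, Prop.~\ref{prop:bounds} gives the three inclusions ``$\subseteq$''.
  For every ordering, Prop.~\ref{prop:tight} gives the tight points $a$, $b$ and $a+b$. Apply
  Lemma~\ref{lem:greedy}.
\end{proof}

\begin{exam}
  Join two external vertices by an edge $1$ of mass $m\ne0$ and a massless edge $2$. Then
  $\Phi_G=(q^2+m^2)\alpha_1\alpha_2+m^2\alpha_1^2$. For both orderings the marked edge $e_j$ is the
  edge $1$. The ordering $1,2$ has $T=\{1\}$ and gives the first term. The ordering $2,1$ has
  $T=\{2\}$ and gives the second. The first vertex disappears at $q^2+m^2=0$, so \eqref{eq:generic}
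  cannot be dropped.
\end{exam}

\begin{remark}
  Borinsky, Munch and Tellander (\cite{BMT}) carry the theorem over to non-euclidean kinematics by
  excluding every cancellation in $\Phi_G$. For this they require
  $q_I^2+\sum_{e\in E'}m_e^2\ne0$ for all nonempty $E'\subseteq E$. Formula \eqref{eq:coefficient}
  shows that only single edges matter.
\end{remark}

\paragraph{Power counting.}
The two results combine to give the convergence domain of \eqref{eq:feynman}. For
$(\lambda,D)\in\CC^E\times\CC$, put $\omega_\gamma=\lambda(\gamma)-\frac D2h^1(\gamma)$.

\begin{col}
  Suppose that $\Real q_I^2>0$ for all $\emptyset\ne I\subsetneq V^{ext}$ and $\Real m_e^2>0$ for all
  massive edges. Then \eqref{eq:feynman} converges if and only if
  \begin{equation*}
    \Real\big(\omega_\gamma-\delta(\gamma)\,\omega_G\big)>0
    \qquad\text{for all }\emptyset\ne\gamma\subsetneq E.
  \end{equation*}
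\end{col}

\begin{proof}
  The nonzero coefficients of $\psi_G$ and $\Phi_G$ have positive real part. Fix an edge $e$. In the
  chart $\alpha_e=1$, the integral is a Mellin transform whose function $\ell$ is the restriction to
  $u_e=0$ of
  \begin{equation*}
    \ell(u)=\Real\Big(\langle\lambda,u\rangle-\big(\tfrac D2-\omega_G\big)d_u(\psi_G)
    -\omega_G\,d_u(\Phi_G)\Big).
  \end{equation*}
  On the chamber of an ordering, Lemma~\ref{lem:greedy} gives $d_u(\psi_G)=\langle a,u\rangle$ and
  $d_u(\Phi_G)=\langle b,u\rangle$. By \eqref{eq:abel} and tightness, we have there
  \begin{equation*}
    \ell(u)=\sum_{k=1}^{n-1}(u_{e_k}-u_{e_{k+1}})
    \Real\big(\omega_{\gamma_k}-\delta(\gamma_k)\,\omega_G\big).
  \end{equation*}
  So $\ell$ is invariant under adding multiples of $\one_E$. It is positive on all nonconstant $u$ if
  the stated inequalities hold, and the converse follows by taking $u=\one_\gamma$. Now apply
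  Prop.~\ref{prop:positive}.
\end{proof}

\appendix

\section{Polyhedral geometry}

We have used the following standard facts. See \cite{Ziegler} for the first two.
\begin{enumerate}
\item If a point $x$ does not lie in a polytope $Q$, then there is a vector $u$ with
  $\langle x,u\rangle<\min_{y\in Q}\langle y,u\rangle$.
\item The \emph{normal cone} of a polytope $Q\subset\R^n$ at $v\in Q$ is the set of $u$ for which $v$
  minimizes $\langle\cdot,u\rangle$ on $Q$. The normal cones at the vertices cover $\R^n$. If
  $\dim Q=n$, the normal cone at a vertex is generated by the inward normals of the facets containing
  it.
\item Newton polytopes satisfy $P(fg)=P(f)+P(g)$. Indeed, for generic $u$ the term of $fg$ of lowest
  $u$-weight is the product of the corresponding terms of $f$ and $g$.
\end{enumerate}

\end{document}
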